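\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hp}{\mathcal{H}^\perp}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Potential estimates via loss of mass]{Potential Estimates for $L^1$ forms on compact manifolds via loss of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Goodman, Hern\'andez, and Spector: on a compact Riemannian manifold of dimension $n$, if $0<\alpha<n$ and $1\leq k\leq n-1$, then
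\[
  \norm{\mathcal{I}_{\alpha,k}F}_{L^{n/(n-\alpha),1}(\Lambda^k)}\leq C\norm{F}_{L^1(\Lambda^k)}
\]
whenever the $k$-form $F$ is closed or co-closed and has no harmonic part.
The proof rests on one elementary inequality, which compares the $L^p$ norms of a Euclidean heat extension at two times, with an error given by the $L^1$ norm lost under the flow.
It uses no currents, no decomposition into curves, and no stopping-time or combinatorial argument.
The corresponding Besov-Lorentz bound and the estimates for the Poisson equation and the Hodge system follow as well.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

Consider the Hodge system
\begin{equation}\label{Hodge}
  \dd^*Z=F,\qquad \dd Z=G
\end{equation}
for a $k$-form $Z$ on a compact Riemannian manifold of dimension $n$.
For integrable data, the size of the Green kernel places $Z$ only in weak $L^{n/(n-1)}$.
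However, the data are constrained by $\dd^*F=0$ and $\dd G=0$, and Bourgain and Brezis discovered that such constraints restore strong-type bounds.
For the div--curl system on $\mathbb{T}^3$ they asked whether $Z$ even belongs to the Lorentz space $L^{3/2,1}$ \cite[Open Problem~1]{BB}.
The Euclidean version of the question was settled in \cite{HS}.
Goodman, Hern\'andez, and Spector \cite{GHS} recently settled it on every compact manifold, by means of an optimal Lorentz estimate for Riesz potentials of closed and co-closed forms.

Our purpose is to give a simpler proof of that estimate.
Let $P_t$ be the heat semigroup on $\R^n$, let $0<\beta<n$, and put $p=n/(n-\beta)$.
We show that every closed integrable form $h$ of degree less than $n$ satisfies
\begin{equation}\label{OneStepIntro}
  \eps^\beta\norm{P_{\eps^2}h}_{L^p}
  \leq C(n)\,\eps^{\beta/n}\Bigl[\norm{P_1h}_{L^p}+\eps^{-4}\bigl(\norm{h}_{L^1}-\norm{P_1h}_{L^1}\bigr)\Bigr]
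\end{equation}
for $0<\eps\leq1/2$.
We then fix a small $\eps$ and integrate \eqref{OneStepIntro} over all scales.
The first term on the right is absorbed into the left-hand side, and the second telescopes.
An integration by parts in coordinates carries the resulting bound to the manifold.

\subsection{Notation and main results}

Let $\M$ be a smooth, compact Riemannian manifold without boundary, not necessarily orientable, of dimension $n\geq2$.
Its distance is $d_\M$ and its volume measure is $V$.
The operators $\dd$ and $\dd^*$ are understood in the sense of distributions, and $\Delta_k=-(\dd^*\dd+\dd\dd^*)$ is the Hodge Laplacian on $k$-forms.
As in \cite{GHS}, $L^1\cap\Hp(\Lambda^k)$ consists of the integrable $k$-forms orthogonal to all harmonic $k$-forms, and on this space the Riesz potential is
\begin{equation}\label{Riesz}
  \mathcal{I}_{\alpha,k}F=\frac{1}{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta_k}F\,\dd t .
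\end{equation}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{GHS}}]\label{Main}
  Let $\alpha\in(0,n)$ and $1\leq k\leq n-1$.
  If $F\in L^1\cap\Hp(\Lambda^k)$ satisfies $\dd F=0$ or $\dd^*F=0$, then
  \[
    \norm{\mathcal{I}_{\alpha,k}F}_{L^{n/(n-\alpha),1}(\Lambda^k)}\leq C(\alpha,\M)\norm{F}_{L^1(\Lambda^k)} .
  \]
\end{theorem}

We also recover its consequences for elliptic systems.

\begin{corollary}[{\cite[Theorems~1.2 and~1.3]{GHS}}]\label{PDE}
  Let $n\geq3$ and $1\leq k\leq n-1$.
  \begin{enumerate}
    \item[(a)] For $F$ as in Theorem~\ref{Main}, the equation $\Delta_kZ=F$ has a unique solution orthogonal to the harmonic forms, and
    \[
      \norm{Z}_{L^{n/(n-2),1}}\leq C(\M)\norm{F}_{L^1}.
    \]
    \item[(b)] Let $F\in L^1\cap\Hp(\Lambda^{k-1})$ be co-closed and $G\in L^1\cap\Hp(\Lambda^{k+1})$ be closed, with $F=0$ if $k=1$ and $G=0$ if $k=n-1$.
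    Then \eqref{Hodge} has a unique solution orthogonal to the harmonic forms, and
    \[
      \norm{Z}_{L^{n/(n-1),1}}\leq C(\M)\bigl(\norm{F}_{L^1}+\norm{G}_{L^1}\bigr).
    \]
  \end{enumerate}
\end{corollary}

The question of Bourgain and Brezis is the case $\M=\mathbb{T}^3$, $k=2$ of part (b).
Both results will be deduced from a stronger estimate, which also contains the inhomogeneous bound \cite[Theorem~1.5]{GHS} and the Besov-Lorentz bound \cite[Theorem~1.7]{GHS}.
To treat the two constraints together, we let $D$ be an operator on $k$-forms with
\begin{equation}\label{D}
  D=\dd\ \text{ and }\ 0\leq k\leq n-1,
  \qquad\text{or}\qquad
  D=\dd^*\ \text{ and }\ 1\leq k\leq n .
\end{equation}

\begin{theorem}\label{Besov}
  Let $\alpha\in(0,n)$ and assume \eqref{D}.
  If $F\in L^1\cap\Hp(\Lambda^k)$ and $DF\in L^1$, then
  \[
    \int_0^\infty t^{\alpha/2-1}\norm{e^{t\Delta_k}F}_{L^{n/(n-\alpha),1}}\,\dd t
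    \leq C(\alpha,\M)\bigl(\norm{F}_{L^1}+\norm{DF}_{L^1}\bigr).
  \]
\end{theorem}

\subsection{Discussion}

\subsubsection{Proofs by decomposition into curves}

The Euclidean proof of Hernandez and Spector \cite{HS} starts from Smirnov's decomposition of divergence-free measures \cite{Smirnov} and performs a surgery on loops to obtain a uniform ball growth condition.
Hernandez, Rai\c{t}\u{a}, and Spector \cite{HRS} kept these two steps and shortened the estimate for a single loop, using a spanning surface and the time integral that appears in Theorem~\ref{Besov}.
The proof in \cite{GHS} follows that route, with the atomic decomposition of metric currents from \cite{CGHS}.
Since curves correspond to $(n-1)$-forms, it also needs a reduction to that degree and a comparison of heat kernels in different degrees.
We use none of these steps.

\subsubsection{Proofs by monotonicity}

The work closest to ours is that of Ayoush, Stolyarov, and Wojciechowski on martingales \cite{ASW}, and its transfer to $\R^n$ by Stolyarov \cite{S1}, recently shortened and extended to anisotropic dilations in \cite{S2}.
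Stolyarov's theorems cover far more general constraints than ours.
We take two ideas from these papers.
The first is that the losses of $L^1$ norm under successive averagings add up to at most the total mass.
The second is that, where little is lost, the field is nearly a positive function times a constant vector, so that the constraint prevents it from concentrating like a point mass.

In \cite{S1,S2} these ideas are implemented through a classification of atoms as convex or flat, an improved monotonicity formula, a compactness argument, and a combinatorial summation over the flat atoms.
What is new here, to our knowledge, is the additive inequality \eqref{OneStepIntro}, together with its direct proof and its use by absorption.
Its local form, Lemma~\ref{Local}, holds at every point, so nothing has to be classified.
The gain $\eps^{\beta/n}$ overcomes any fixed constant, so no sharp monotonicity formula is needed.

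\subsubsection{Passing to the manifold}

We allow $\dd h\in L^1$ in the Euclidean argument.
This costs one extra term and permits multiplication by cutoff functions, so the rest of the proof is local and orientability plays no role.
As in \cite{GHS}, we use the classical heat kernel expansion for small times, the spectral gap for large times, and the Hodge star for co-closed forms.
The Lorentz norm is obtained from a Lebesgue estimate with a smaller exponent, a standard device that is also used in \cite{S2}.
The only results we quote are the textbook facts in Section~\ref{s:Prelim}.

\section{Preliminaries}\label{s:Prelim}

The notation $a\lesssim b$ stands for $a\leq Cb$, where $C$ may depend on $\M$, on the exponents, and on fixed charts and cutoff functions, but not on the time variable or on the forms being estimated.

\subsection{Lorentz spaces}

For $1<q<\infty$, the space $L^{q,1}(\Lambda^k)$ is a Banach space whose norm is equivalent to $\int_0^\infty V(\{\abs{\omega}>\lambda\})^{1/q}\,\dd\lambda$, and $L^\infty\subset L^{q,1}\subset L^q$ continuously; see \cite[Chapter~V]{SW}.
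For $1\leq p<q$, Chebyshev's inequality gives
\begin{equation}\label{Interpolation}
  \norm{\omega}_{L^{q,1}}
  \lesssim\int_0^{\norm{\omega}_{L^\infty}}\bigl(\norm{\omega}_{L^p}/\lambda\bigr)^{p/q}\,\dd\lambda
  \lesssim\norm{\omega}_{L^p}^{p/q}\norm{\omega}_{L^\infty}^{1-p/q}.
\end{equation}

\subsection{The heat propagator on forms}

The operator $-\Delta_k$ is self-adjoint and non-negative on $L^2$, with discrete spectrum and smooth eigenforms.
The heat propagator commutes with $\dd$ and $\dd^*$ and has a smooth kernel $\mathrm{p}_t(x,y)$.
By \cite[Theorem~2.30]{BGV}, for $N$ large enough,
\[
  \mathrm{p}_t(x,y)=(4\pi t)^{-n/2}e^{-d_\M(x,y)^2/(4t)}\sum_{i=0}^Nt^i\Phi_i(x,y)+R_t(x,y).
\]
Here the $\Phi_i$ are smooth and supported in a neighbourhood of the diagonal on which $d_\M^2$ is smooth, and $R_t$ is bounded in $C^2(\M\times\M)$ uniformly over $0<t\leq1$.
Differentiating in either variable, and using $\abs{\nabla d_\M^2}\lesssim d_\M$, we obtain
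\begin{equation}\label{Kernel}
  \abs{\nabla^\ell\mathrm{p}_t(x,y)}\lesssim t^{-\ell/2}K_t(x,y),
  \qquad K_t(x,y):=t^{-n/2}e^{-d_\M(x,y)^2/(8t)}+1,
\end{equation}
for $\ell=0,1,2$ and $0<t\leq1$.
Write $\mathcal{K}_t\varphi=\int_\M K_t(\cdot,y)\varphi(y)\,\dd V(y)$.

\begin{lemma}\label{Smoothing}
  If $0<\beta<\alpha<n$ and $0<t\leq1$, then
  \[
    \norm{\mathcal{K}_t\varphi}_{L^{n/(n-\alpha),1}}\lesssim t^{-(\alpha-\beta)/2}\norm{\varphi}_{L^{n/(n-\beta)}} .
  \]
\end{lemma}

\begin{proof}
  Put $p=n/(n-\beta)$ and $q=n/(n-\alpha)$.
  The symmetric kernel $K_t$ satisfies $K_t\lesssim t^{-n/2}$, and $\norm{K_t(x,\cdot)}_{L^1}\lesssim1$ because balls of radius $r$ have volume $\lesssim r^n$.
  Schur's test and H\"older's inequality give
  \[
    \norm{\mathcal{K}_t\varphi}_{L^p}\lesssim\norm{\varphi}_{L^p},
    \qquad
    \norm{\mathcal{K}_t\varphi}_{L^\infty}\lesssim t^{-n/(2p)}\norm{\varphi}_{L^p}.
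  \]
  Now apply \eqref{Interpolation}, noting that $\frac np(1-\frac pq)=\alpha-\beta$.
\end{proof}

\begin{lemma}\label{Decay}
  There is $c=c(\M)>0$ such that $\norm{e^{t\Delta_k}F}_{C^1}\lesssim e^{-ct}\norm{F}_{L^1}$ for all $t\geq1$ and $F\in L^1\cap\Hp(\Lambda^k)$.
\end{lemma}

\begin{proof}
  Write $e^{t\Delta_k}=e^{\Delta_k/2}e^{(t-1)\Delta_k}e^{\Delta_k/2}$.
  Having a smooth kernel, $e^{\Delta_k/2}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $C^1$.
  It preserves $\Hp$, and on $L^2\cap\Hp$ the middle factor has norm $e^{-c(t-1)}$, where $c$ is the least positive eigenvalue of $-\Delta_k$.
\end{proof}

\section{Euclidean forms via loss of mass}\label{s:Euclid}

In this section forms are defined on $\R^n$ and norms are Euclidean.
Let $g_t(x)=(4\pi t)^{-n/2}e^{-\abs{x}^2/(4t)}$ and $P_tf=g_t*f$.
The operator $P_t$ acts on each coefficient of a form, commutes with $\dd$, and is a contraction on every $L^p$.
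We prove the following analogue of Theorem~\ref{Besov}.

\begin{theorem}\label{Euclid}
  Let $0\leq j\leq n-1$, $\beta\in(0,n)$, and $p=n/(n-\beta)$.
  If $f$ is a $j$-form on $\R^n$ with $f,\dd f\in L^1$, then for every $T>0$,
  \[
    \int_0^Tt^{\beta/2-1}\norm{P_tf}_{L^p}\,\dd t\leq C(n,\beta)\bigl(\norm{f}_{L^1}+\sqrt{T}\,\norm{\dd f}_{L^1}\bigr).
  \]
\end{theorem}

The restriction on the degree enters only through the next observation.

\begin{lemma}\label{Direction}
  For every unit $j$-covector $a$ with $j\leq n-1$, there is a unit vector $v\in\R^n$ such that $\abs{\xi(v)}\leq2^{n/2}\abs{\xi\wedge a}$ for all $1$-covectors $\xi$.
\end{lemma}

\begin{proof}
  Write $a=\sum_Ia_I\,\dd x^I$.
  Choose $I$ with $\abs{a_I}\geq2^{-n/2}$, and choose $i\notin I$.
  The linear functional $\xi\mapsto\langle\xi\wedge a,\dd x^i\wedge\dd x^I\rangle$ is evaluation at a vector $w$ whose $i$th entry is $a_I$.
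  Take $v=w/\abs{w}$.
\end{proof}

The heart of the proof is a local estimate.
For a point mass, the second bound in \eqref{LocalBounds} would have $\eps^{-n}$ in place of $\eps^{1-n}$.

\begin{lemma}\label{Local}
  Let $h$ be a $j$-form with $j\leq n-1$ and $h,\dd h\in L^1$, and let $0<\eps\leq1/2$.
  Define the non-negative functions
  \[
    u=P_{\eps^2}\abs{h},\qquad
    \delta=P_1\abs{h}-\abs{P_1h},\qquad
    W=\abs{P_1h}+\eps^{-4}\bigl(\delta+P_1\abs{\dd h}\bigr).
  \]
  Then for every $y\in\R^n$,
  \begin{equation}\label{LocalBounds}
    \norm{u}_{L^1(B(y,1))}\leq C(n)\,W(y),
    \qquad
    \norm{u}_{L^\infty(B(y,1))}\leq C(n)\,\eps^{1-n}W(y).
  \end{equation}
\end{lemma}

\begin{proof}
  Implicit constants in this proof depend only on $n$.
  By translation, assume $y=0$.
  For $\abs{x}\leq2$ and $z\in\R^n$ we have
  \begin{equation}\label{Gauss}
    g_{\eps^2}(x-z)+\eps\abs{\nabla g_{\eps^2}(x-z)}\lesssim\eps^{-n}e^{-\abs{x-z}^2/(16\eps^2)}g_1(z).
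  \end{equation}
  Indeed, with $r=\abs{x-z}/\eps$, the left-hand side is
  \[
    (4\pi\eps^2)^{-n/2}(1+r/2)e^{-r^2/4}\lesssim\eps^{-n}e^{-r^2/16}e^{-r^2/8},
  \]
  and $e^{-r^2/8}\lesssim g_1(z)$ because $\abs{z}^2\leq2\abs{x-z}^2+8\leq r^2/2+8$.

  Multiply \eqref{Gauss} by $\abs{h(z)}$, integrate in $z$, and then integrate in $x$ over the unit ball or over a unit segment.
  Since $P_1\abs{h}=\abs{P_1h}+\delta\leq W$, the ball gives the first bound in \eqref{LocalBounds}, and the segment gives
  \begin{equation}\label{Segment}
    \int_0^1u(x+sv)\,\dd s\lesssim\eps^{1-n}W(0)
    \qquad\text{for }\abs{x}\leq1,\ \abs{v}=1 .
  \end{equation}

  It remains to find a direction in which $u$ varies slowly.
  Choose a unit $j$-covector $a$ with $\langle a,P_1h(0)\rangle=\abs{P_1h(0)}$, and set $E=\abs{h}a-h$.
  Then
  \[
    \abs{E}=\sqrt{2\abs{h}\bigl(\abs{h}-\langle a,h\rangle\bigr)}
    \leq\eps^2\abs{h}+\eps^{-2}\bigl(\abs{h}-\langle a,h\rangle\bigr),
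  \]
  so that, by the choice of $a$,
  \[
    P_1\abs{E}(0)\leq\eps^2P_1\abs{h}(0)+\eps^{-2}\delta(0)\leq2\eps^2W(0).
  \]
  The exterior derivative of the identity $ua=P_{\eps^2}h+P_{\eps^2}E$ is
  \[
    \dd u\wedge a=P_{\eps^2}\dd h+\dd P_{\eps^2}E .
  \]
  Let $v$ be the vector that Lemma~\ref{Direction} associates with $a$.
  By \eqref{Gauss}, on $B(0,2)$,
  \begin{equation}\label{Slow}
    \abs{\partial_vu}\lesssim\abs{\dd u\wedge a}
    \lesssim\eps^{-n}P_1\abs{\dd h}(0)+\eps^{-n-1}P_1\abs{E}(0)
    \lesssim\eps^{1-n}W(0).
  \end{equation}
  Finally, for $x\in B(0,1)$,
  \[
    u(x)\leq\int_0^1u(x+sv)\,\dd s+\sup_{B(0,2)}\abs{\partial_vu},
  \]
  and the second bound in \eqref{LocalBounds} follows from \eqref{Segment} and \eqref{Slow}.
\end{proof}

Summing over cubes yields \eqref{OneStepIntro}, with an extra term when $h$ is not closed.

\begin{proposition}\label{OneStep}
  For $h,\eps$ as in Lemma~\ref{Local} and $\beta,p$ as in Theorem~\ref{Euclid},
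  \[
    \eps^\beta\norm{P_{\eps^2}h}_{L^p}
    \leq C_0\,\eps^{\beta/n}\Bigl[\norm{P_1h}_{L^p}+\eps^{-4}\bigl(\norm{h}_{L^1}-\norm{P_1h}_{L^1}+\norm{\dd h}_{L^1}\bigr)\Bigr],
  \]
  where $C_0$ depends only on $n$.
\end{proposition}

\begin{proof}
  Tile $\R^n$ by cubes $Q$ of diameter $1$.
  Since $1-1/p=\beta/n$, Lemma~\ref{Local} gives
  \[
    \eps^\beta\norm{u}_{L^p(Q)}\leq\eps^\beta\norm{u}_{L^1(Q)}^{1/p}\norm{u}_{L^\infty(Q)}^{\beta/n}\leq C(n)\,\eps^{\beta/n}W(y)
    \qquad\text{for all }y\in Q.
  \]
  Average over $y\in Q$ and apply H\"older's inequality to the first term of $W$:
  \[
    \eps^\beta\norm{u}_{L^p(Q)}\leq C_0\,\eps^{\beta/n}\Bigl[\norm{P_1h}_{L^p(Q)}+\eps^{-4}\int_Q\bigl(\delta+P_1\abs{\dd h}\bigr)\Bigr].
  \]
  Take the $\ell^p$ norm over $Q$, and bound the $\ell^p$ norm of the last term by its $\ell^1$ norm.
  The result follows because $\abs{P_{\eps^2}h}\leq u$, $\int\delta=\norm{h}_{L^1}-\norm{P_1h}_{L^1}$, and $\int P_1\abs{\dd h}=\norm{\dd h}_{L^1}$.
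\end{proof}

\begin{proof}[Proof of Theorem~\ref{Euclid}]
  Fix $\eps\in(0,1/2]$ with $2^{\beta/2}C_0\eps^{\beta/n}\leq1/2$, and put $\theta=2\eps^2<1$.
  From now on $C$ depends only on $n$ and $\beta$.
  Set
  \[
    A(t)=t^{\beta/2}\norm{P_tf}_{L^p},\qquad m(t)=\norm{P_tf}_{L^1}.
  \]
  The function $m$ is non-increasing with $0\leq m\leq\norm{f}_{L^1}$, and $A\leq C\norm{f}_{L^1}$ by Young's inequality.

  Given $t>0$, define $h(x)=t^{n/2}(P_{\eps^2t}f)(\sqrt{t}\,x)$, rescaling each coefficient.
  Then $P_sh(x)=t^{n/2}(P_{(\eps^2+s)t}f)(\sqrt{t}\,x)$, and therefore
  \begin{gather*}
    \eps^\beta\norm{P_{\eps^2}h}_{L^p}=2^{-\beta/2}A(\theta t),
    \qquad
    \norm{P_1h}_{L^p}\leq A(t),
    \\
    \norm{h}_{L^1}-\norm{P_1h}_{L^1}\leq m(\eps^2t)-m(2t),
    \qquad
    \norm{\dd h}_{L^1}\leq\sqrt{t}\,\norm{\dd f}_{L^1}.
  \end{gather*}
  Thus Proposition~\ref{OneStep} gives
  \begin{equation}\label{Recursion}
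    A(\theta t)\leq\tfrac12A(t)+C\bigl(m(\eps^2t)-m(2t)+\sqrt{t}\,\norm{\dd f}_{L^1}\bigr).
  \end{equation}
  Let $0<\eta<T$.
  The loss of mass telescopes:
  \[
    \int_\eta^T\bigl(m(\eps^2t)-m(2t)\bigr)\frac{\dd t}{t}
    =\int_{\eps^2\eta}^{2\eta}m(t)\frac{\dd t}{t}-\int_{\eps^2T}^{2T}m(t)\frac{\dd t}{t}
    \leq\log(2/\eps^2)\norm{f}_{L^1}.
  \]
  Hence \eqref{Recursion} and the bound $A\leq C\norm{f}_{L^1}$ yield
  \begin{align*}
    \int_\eta^TA(t)\frac{\dd t}{t}
    &\leq\int_\eta^TA(\theta t)\frac{\dd t}{t}+\int_{\theta T}^TA(t)\frac{\dd t}{t}
    \\
    &\leq\frac12\int_\eta^TA(t)\frac{\dd t}{t}+C\bigl(\norm{f}_{L^1}+\sqrt{T}\,\norm{\dd f}_{L^1}\bigr).
  \end{align*}
  The last integral is finite because $A$ is bounded.
  Absorb it into the left-hand side and let $\eta\to0$.
\end{proof}

\section{From Euclidean forms to forms on a manifold}\label{s:Transfer}

In this section we prove the part of Theorem~\ref{Besov} that concerns small times.
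Orthogonality to the harmonic forms is not needed for it.

\begin{theorem}\label{SmallTime}
  Let $\alpha\in(0,n)$ and assume \eqref{D}.
  If $F$ is a $k$-form on $\M$ with $F,DF\in L^1$, then
  \[
    \int_0^1t^{\alpha/2-1}\norm{e^{t\Delta_k}F}_{L^{n/(n-\alpha),1}}\,\dd t\lesssim\norm{F}_{L^1}+\norm{DF}_{L^1}.
  \]
\end{theorem}

Fix $\beta=\alpha/n$, so that $0<\beta<\min\{\alpha,1\}$, and put $p=n/(n-\beta)$ and $q=n/(n-\alpha)$.
The following lemma involves no differential constraint.

\begin{lemma}\label{Transfer}
  Let $U\subset\M$ be a coordinate patch, identified with an open subset of $\R^n$.
  Let $S(y)\colon\wedge^j(\R^n)^*\to\wedge^kT_y^*\M$ be a smooth field of linear maps with compact support in $U$.
  Then, for all $j$-forms $f\in L^1$ on $\R^n$,
  \[
    \int_0^1t^{\alpha/2-1}\norm{e^{t\Delta_k}(Sf)}_{L^{q,1}}\,\dd t
    \leq C(\alpha,\M,S)\int_0^1s^{\beta/2-1}\norm{P_sf}_{L^p(\R^n)}\,\dd s .
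  \]
\end{lemma}

\begin{proof}
  Let $0<t\leq1$.
  Write $\dd V=J(y)\,\dd y$ on $U$ and set $L_t(x,y)=J(y)\,\mathrm{p}_t(x,y)S(y)$.
  For each $x\in\M$ this is a smooth, compactly supported function of $y\in\R^n$.
  By \eqref{Kernel},
  \[
    \abs{L_t(x,y)}+t\abs{\Delta_yL_t(x,y)}\lesssim K_t(x,y)\mathbf{1}_{\supp S}(y),
  \]
  where $\Delta_y$ is the Euclidean Laplacian.
  Since $\partial_sP_sf=\Delta_yP_sf$ and $P_sf\to f$ in $L^1$ as $s\to0$, integration by parts gives
  \begin{align*}
    e^{t\Delta_k}(Sf)(x)&=\int_{\R^n}L_t(x,y)f(y)\,\dd y
    \\
    &=\int_{\R^n}L_t(x,y)P_tf(y)\,\dd y-\int_0^t\int_{\R^n}(\Delta_yL_t)(x,y)P_sf(y)\,\dd y\,\dd s .
  \end{align*}
  Consequently
  \[
    \abs{e^{t\Delta_k}(Sf)}\lesssim\mathcal{K}_t\varphi_t,
    \qquad
    \varphi_t=\mathbf{1}_{\supp S}\Bigl(\abs{P_tf}+\frac1t\int_0^t\abs{P_sf}\,\dd s\Bigr).
  \]
  As $\norm{P_sf}_{L^p}$ is non-increasing in $s$, we have $\norm{\varphi_t}_{L^p(\M)}\lesssim t^{-1}\int_0^t\norm{P_sf}_{L^p}\,\dd s$.
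  Lemma~\ref{Smoothing} now gives
  \[
    t^{\alpha/2-1}\norm{e^{t\Delta_k}(Sf)}_{L^{q,1}}\lesssim t^{\beta/2-2}\int_0^t\norm{P_sf}_{L^p}\,\dd s .
  \]
  Integrate over $t\in(0,1)$ and use $\int_s^1t^{\beta/2-2}\,\dd t\leq2s^{\beta/2-1}$, which holds since $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SmallTime}]
  By a finite partition of unity, it suffices to bound the left-hand side with $\chi F$ in place of $F$, where $\chi\in C_c^\infty(U)$ for a coordinate patch $U$.
  Choose $\rho\in C_c^\infty(U)$ equal to $1$ on $\supp\chi$.

  If $D=\dd$, take $j=k$, $f=\chi F$, and $S=\rho\,\mathrm{Id}$.
  Then $\dd f=\dd\chi\wedge F+\chi\,\dd F$.

  If $D=\dd^*$, let $\star$ be the Hodge star of the Riemannian metric on $U$, oriented by its coordinates.
  Take $j=n-k$, $f=\chi\,{\star F}$, and $S=\rho\,\star^{-1}$.
  Then $\dd f=\dd\chi\wedge{\star F}\pm\chi\,{\star\dd^*F}$.

  In both cases $j\leq n-1$ and $Sf=\chi F$.
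  Moreover $f$, extended by zero to $\R^n$, satisfies
  \[
    \norm{f}_{L^1(\R^n)}+\norm{\dd f}_{L^1(\R^n)}\lesssim\norm{F}_{L^1}+\norm{DF}_{L^1},
  \]
  because the Riemannian and Euclidean metrics are comparable on $\supp\chi$.
  Apply Lemma~\ref{Transfer}, and then Theorem~\ref{Euclid} with $T=1$.
\end{proof}

\section{Proofs of the main results}

\subsection{Riesz potential bounds}

\begin{proof}[Proof of Theorem~\ref{Besov}]
  Theorem~\ref{SmallTime} bounds the integral over $(0,1)$.
  Lemma~\ref{Decay} and the inclusion $L^\infty\subset L^{n/(n-\alpha),1}$ bound the integral over $(1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
  Since $1\leq k\leq n-1$, both choices in \eqref{D} are allowed, and $DF=0$ for one of them.
  Apply Minkowski's inequality to \eqref{Riesz} and use Theorem~\ref{Besov}.
\end{proof}

\subsection{PDE bounds}

\begin{proof}[Proof of Corollary~\ref{PDE}]
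  In both parts, two solutions differ by a harmonic form, which gives uniqueness.
  We omit the degree from $\Delta$.
  For $\omega\in L^1\cap\Hp$, Lemma~\ref{Decay} shows that
  \begin{equation}\label{Reproduce}
    -\int_\eta^{1/\eta}\Delta e^{t\Delta}\omega\,\dd t=e^{\eta\Delta}\omega-e^{\Delta/\eta}\omega\longrightarrow\omega
  \end{equation}
  in distributions as $\eta\to0$.
  Thus $Z=-\mathcal{I}_{2,k}F\in\Hp$ solves the equation in (a), and the estimate is Theorem~\ref{Main} with $\alpha=2$.

  For (b), set
  \[
    Z=\int_0^\infty\bigl(\dd e^{t\Delta}F+\dd^*e^{t\Delta}G\bigr)\,\dd t .
  \]
  For $t\leq1$, the semigroup property and \eqref{Kernel} give $\abs{\dd e^{t\Delta}F}\lesssim t^{-1/2}\mathcal{K}_{t/2}\abs{e^{t\Delta/2}F}$.
  By Lemma~\ref{Smoothing} with $\alpha=1$ and $\beta=1/2$,
  \[
    \norm{\dd e^{t\Delta}F}_{L^{n/(n-1),1}}\lesssim t^{1/4-1}\norm{e^{t\Delta/2}F}_{L^{n/(n-1/2)}},
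  \]
  and the analogous bound holds for $\dd^*e^{t\Delta}G$.
  The form $F$ is zero or co-closed of degree at least $1$, and $G$ is zero or closed of degree at most $n-1$.
  Hence Theorem~\ref{Besov} with $\alpha=1/2$ controls the integral over $(0,1)$, while Lemma~\ref{Decay} controls the integral over $(1,\infty)$.
  So the integral defining $Z$ converges absolutely in $L^{n/(n-1),1}$ and satisfies the stated bound.

  Exact and co-exact forms are orthogonal to the harmonic forms, so $Z\in\Hp$.
  Since $\dd^*e^{t\Delta}F=0$, applying $\dd^*$ to the integrand gives $\dd^*\dd e^{t\Delta}F=-\Delta e^{t\Delta}F$, and \eqref{Reproduce} yields $\dd^*Z=F$.
  In the same way, $\dd Z=G$.
\end{proof}

\end{document}
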